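# Delsarte fibrations of arbitrary genus: singular fibres and maximal Mordell–Weil ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heijne and Kloosterman proved that, after a cyclic base change, a Delsarte fibration is the pull-back of a fibration with at most three singular fibres. They applied this to Mordell–Weil ranks in genus one. We sharpen their theorem and determine the Mordell–Weil rank in every genus. The maximal rank $R(g)$ of a Delsarte fibration of genus $g$ is $12g+O(1)$. For $g\ge6100$ we determine $R(g)$ by an explicit formula. It satisfies $12g\le R(g)\le 12g+650$, and the upper bound is attained exactly when $16380\mid g+1$.

## 1. Introduction

Put $K=\mathbb C(t)$ and $M=\mathbb Z^2$. For $a\in M$, write $\mathbf x^a$ for the corresponding monomial in $x,y$. A *Delsarte fibration* is a family of curves
$$f=\sum_{i=1}^4 t^{c_i}\mathbf x^{a_i}=0$$
in which the four points $\hat a_i=(a_i,c_i)\in\mathbb Z^3$ are affinely independent.

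This is the affine form of the fibrations of [HK] with invertible exponent matrix. In the excluded case the fibres are rational, or the family becomes constant after base change [HK, §2]. Nonzero coefficients can be removed by scaling $f,x,y,t$.

Let $C/K$ be the smooth projective model of the generic fibre and $J$ its Jacobian. We assume that the genus $g$ is positive. Put $r(f)=\operatorname{rank}J(K)$, and let $R(g)$ be the supremum of $r(f)$ over all Delsarte fibrations of genus $g$.

### 1.1. Previous results

- **Structure.** The main theorem of [HK] says that, after a base change $t=s^n$, a Delsarte fibration is the pull-back of a fibration with at most one singular fibre outside $0,\infty$. That fibre is semistable, apart from two special shapes of equation. Its position is given by the discriminant of a circuit [GKZ, Ch. 9]. Such families realize hypergeometric motives [BCM, AG].
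- **Genus one.** Shioda computed Picard numbers of Delsarte surfaces from Fermat surfaces [S2] and found an example of rank 68 [S3]. Heijne proved $R(1)=68$ by treating 42 families [H1]. The structure theorem of [HK] explains why the non-isotrivial ranks also occur in Fastenberg's tables.
- **Higher genus.** For $y^2=x^p+t^{2ap}+1$ with $p>7$ prime, [HK, §3] finds Picard number $2+6(p-1)$. This corresponds to rank $12g$ for these isotrivial curves. Boundedness of ranks in various towers is proved in [U, UZ].
- **Constructions in every genus.** The best that I know, Delsarte or not, have rank $4g+7$ [S4] and $8g$ [Su]. They work over small constant fields, which we do not control here.

I know of no previous determination of $R(g)$, or of its growth, for $g\geq2$.

### 1.2. New results

Let $\Delta$ be the convex hull of the $a_i$. Let $M'\subset M$ be generated by the differences $a_i-a_j$, and put $\nu=[M:M']$. There is a unique primitive $k\in\mathbb Z^4$ with
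$$\sum k_i=0,\qquad \sum k_ia_i=0,\qquad e:=\sum k_ic_i>0 .$$
Put $\kappa=\prod_{k_i\ne0}k_i^{k_i}$. For $\tau\in\mathbb C^*$, let $X_\tau$ be the curve defined by $f|_{t=\tau}$ in the toric surface of $\Delta$.

**Theorem A (structure).**

1. Choose $c'\in\mathbb Z^4$ with $\sum k_ic'_i=1$, and put $f_0=\sum u^{c_i'}\mathbf x^{a_i}$. Let $q$ be the exponent of $M/M'$. Then $q\le4g+5$, and the pull-back of $f$ by $t=s^q$ is isomorphic to the pull-back of the Delsarte fibration $f_0$ by $u=s^{qe}$.
2. $X_\tau$ is smooth if $\tau^e\ne\kappa$. In particular, $f_0$ has good reduction outside $0,\kappa,\infty$. If two of the $a_i$ coincide, the fibration is isotrivial.
3. Suppose the $a_i$ are distinct and $\tau^e=\kappa$. If no $k_i$ vanishes, the singularities of $X_\tau$ are exactly $\nu$ nodes. If $k_4=0$, they are exactly $\nu/h$ points of type $A_{h-1}$, where $h$ is the lattice distance from $a_4$ to the line through $a_1,a_2,a_3$.
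4. The fibre in (3) is irreducible unless $\pm k$ is a permutation of $(a,-a,b,-b)$, $(1,1,0,-2)$, $(1,1,1,-3)$ or $(1,1,2,-4)$.

Parts (1)–(3) refine [HK] by the standard computation for circuits. Part (4) and the next two theorems are the main contribution.

Call $\alpha\in(\mathbb Q/\mathbb Z)^4$ *Hodge* if no $\alpha_i$ is zero and the fractional parts satisfy $\sum\{u\alpha_i\}=2$ for every integer $u$ prime to the order of $\alpha$. Put
$$H=\Big\{\alpha\in(\mathbb Q/\mathbb Z)^4:\ \sum\alpha_i=0,\ \sum\alpha_ia_i=0\Big\},\qquad H^0=(\mathbb Q/\mathbb Z)k .$$
Call an edge of $\Delta$ *binomial* if it contains $a_i$ for exactly two indices $i$. Let $S\subset H$ consist of:

- the Hodge elements;
- the nonzero elements supported on the two indices of a binomial edge;
- the element $0$, if $\Delta$ is a quadrilateral.

A coset of $H^0$ in $H$ is *full* if it is contained in $S$. Let $S^\circ$ be $S$ with the full cosets removed. These sets depend only on the $a_i$.

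**Theorem B (rank formula).** The group $J(K)$ is finitely generated, $S^\circ$ is finite, and
$$r(f)=\#\Big\{\alpha\in S^\circ:\ \sum c_i\alpha_i=0\Big\}.$$
Hence the maximal rank under base changes $t\mapsto t^N$ is $r_\infty:=\#S^\circ$. The number of components of the fibre in Theorem A(3) is one plus the number of full cosets.

Call $f$ *trinomial* if, after scaling $t$, it is birational over $K$ to a Delsarte fibration $y^2=\sum_{i=1}^3t^{c_i}x^{b_i}$, possibly with different $c_i$.

**Theorem C (maximal ranks).**

1. If $f$ is trinomial, then $r(f)\le12g+650$. Otherwise $r(f)<8g+24400$.
2. For every $g\ge1$ and suitable $N$, the non-isotrivial curve $y^2=x^{2g+2}+x+t^N$ has rank at least $12g$. For $g\ge2$ its Jacobian has geometric endomorphism ring $\mathbb Z$.
3. Let $g\ge6100$. Then $R(g)$ is given by formula (9) below, and $R(g)-12g$ depends only on $g$ modulo $16380$. Moreover
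$$12g\le R(g)\le12g+650,$$
with equality on the right if and only if $16380\mid g+1$.
4. If $C$ has geometric gonality $\gamma$, then $r(f)\le(4+32/\gamma)g+O(\sqrt g)$, with an absolute implied constant. Neither the coefficient $4$ here nor the coefficient $8$ in (1) can be lowered.

The constants $24400$ and $6100$ are not optimized. For $2\le g<6100$ we obtain bounds for $R(g)$ but not its value.

## 2. Results used

**Toric curves** [Kh]. A Laurent polynomial is *nondegenerate* for $\Delta$ if, for each face of $\Delta$ (including $\Delta$ itself), its part supported on that face has no common zero with its derivatives in the torus. It then defines a smooth connected curve in the toric surface, transversal to the boundary. The residues of $\mathbf x^uf^{-1}\frac{dx}x\wedge\frac{dy}y$, for the interior lattice points $u$ of $\Delta$, form a basis of the regular differentials.

**Polygons.** Put $V=2\operatorname{area}(\Delta)$. If $\Delta$ has $g\ge1$ interior lattice points, then $V\le4g+5$, by [Sc] and Pick's formula. If $w$ is the lattice width of $\Delta$, then $V\ge\frac34w^2$ [FM].

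**Fermat surfaces** [S1]. Let $\Phi_d$ be the Fermat surface of degree $d$. Identify the characters of $\mu_d^4/\mu_d$ with the $\alpha\in(\frac1d\mathbb Z/\mathbb Z)^4$ of sum zero. Then $\operatorname{Pic}(\Phi_d)\otimes\mathbb C$, modulo the hyperplane class, is the sum of the Hodge characters, each occurring once.

**Classification of Hodge elements** (Meyer–Neutsch, Shioda, Aoki [MN, S1, A]). By a *family* we mean one of the three *planes* $\alpha_1+\alpha_j=0=\sum\alpha_i$, or one of the 32 *circles* obtained by permuting coordinates in the following table. Here $s\in\mathbb Q/\mathbb Z$.

| type | parametrization | number of circles |
|---|---|---|
| 2 | $(s,\ s+\frac12,\ \frac12,\ -2s)$ | 12 |
| 3 | $(s,\ s+\frac13,\ s+\frac23,\ -3s)$ | 8 |
| 4 | $(s,\ s+\frac12,\ 2s+\frac12,\ -4s)$ | 12 |

Every element of a family with no zero coordinate is Hodge. There are exactly $22080$ other Hodge elements, called *exceptional* (see [H2, §2]). They are tabulated in [T, Appendix A].

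We need the exceptional elements with a coordinate $\frac12$. Up to permutation and multiplication by units, they are $(\frac aL,\frac bL,\frac cL,\frac12)$ with $(a,b,c)$ as below. The subscript is the number of unordered triples in the orbit.

| $L$ | $(a,b,c)$ |
|---|---|
| 12 | $(1,8,9)_4$ |
| 14 | $(1,9,11)_2$ |
| 18 | $(1,12,14)_6$ |
| 20 | $(1,12,17)_8$ |
| 24 | $(1,16,19)_4,\ (1,17,18)_4$ |
| 30 | $(1,17,27)_8,\ (1,19,25)_4,\ (1,20,24)_8,\ (2,21,22)_4$ |
| 42 | $(1,24,38)_{12},\ (1,25,37)_4,\ (1,29,33)_6,\ (1,30,32)_{12}$ |
| 60 | $(1,40,49)_8,\ (1,41,48)_8$ |
| 78 | $(1,55,61)_8$ |

The subscripts add up to $110$. So the set $\mathcal E$ of ordered triples with $(\alpha_1,\alpha_2,\alpha_3,\frac12)$ exceptional has $660$ elements.

## 3. Proof of Theorem A(1)–(3)

**(1)** The integer vector $c-ec'$ is orthogonal to $k$. Hence $c_i-ec_i'=b_0+b(a_i-a_1)$ for some $b_0\in\mathbb Z$ and $b\in\operatorname{Hom}(M',\mathbb Z)$. The form $qb$ is integral on $M$. The substitution $\mathbf x^a\mapsto s^{qb(a)}\mathbf x^a$ turns $f_0|_{u=s^{qe}}$ into a power of $s$ times $f|_{t=s^q}$.

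The signed maximal minors of the matrix with columns $(1,a_i)$ form a vector in its kernel, and their greatest common divisor is $\nu$. So this vector is $\pm\nu k$. Each minor is, up to sign, twice the area of a triangle in $\Delta$. Therefore
$$\nu|k_i|\le V\quad\text{for all }i. \tag{1}$$
In particular $q\le\nu\le4g+5$.

**(2)** Put $z_i=\tau^{c_i}\mathbf x^{a_i}$. Consider a face of $\Delta$, and let $I$ be the set of indices $i$ with $a_i$ on that face. The face is degenerate at a point of the torus exactly when $\sum_{i\in I}z_i(1,a_i)=0$. This says that $I$ is the support of $k$ and that $(z_i)_{i\in I}$ is proportional to $(k_i)_{i\in I}$. Since $\prod z_i^{k_i}=\tau^e$, it forces $\tau^e=\kappa$.

If two of the $a_i$ coincide, the general fibre has three terms with affinely independent exponents. Its coefficients can then be scaled to $1$, so the fibration is isotrivial.

**(3)** Suppose no $k_i$ is zero. Then only the face $\Delta$ can be degenerate. The map $\mathbf x\mapsto(z_1:\dots:z_4)$ is an unramified covering of degree $\nu$ of $\{\prod z_i^{k_i}=\kappa\}$, which is connected because $k$ is primitive. The singular points are the $\nu$ preimages of $(k_1:\dots:k_4)$.

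In logarithmic coordinates, the Hessian at such a point is proportional to $\sum k_i\langle a_i,\xi\rangle^2$. The quadratic form $\sum k_iv_i^2$ on $\mathbb C^4$ is nondegenerate, and $\mathbf 1=(1,1,1,1)$ is isotropic for it. The map $\xi\mapsto(\langle a_i,\xi\rangle)_i$ identifies $\mathbb C^2$ with $\mathbf 1^\perp/\mathbb C\mathbf 1$. So the Hessian is nondegenerate and the point is a node.

Now suppose $k_4=0$. Choose coordinates with $a_i=(b_i,0)$ for $i\le3$ and $a_4=(b_4,h)$. Then $\nu=dh$, where $d=\gcd(b_1-b_3,b_2-b_3)$. Only the bottom edge can be degenerate. In its chart $\mathbb G_m\times\mathbb A^1$ the equation is $P(x)+\tau^{c_4}x^{b_4}y^h=0$.

The same covering argument shows that $P$ has exactly $d$ multiple roots in $\mathbb G_m$. They are double roots, since $\sum k_ib_i^2\ne0$ by Vandermonde's determinant. Each gives a singularity $\xi^2+y^h=0$. ∎

## 4. Proof of Theorem B and Theorem A(4)

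### Step 1: characters

Let $U=\{f=0\}\subset\mathbb G_m^3$. The four monomials of $f$ define an isogeny $\mathbb G_m^3\to\mathbb G_m^4/\mathbb G_m$. The surface $U$ is the preimage of the plane $\sum z_i=0$, so it is smooth. The kernel $\Gamma$ of the isogeny acts on $U$.

Every element of $\mathbb Z^3$ is uniquely $\sum\alpha_i\hat a_i$ with $\alpha\in\mathbb Q^4$ of sum zero. This identifies the character group $\mathbb Z^3/\langle\hat a_i-\hat a_j\rangle$ of $\Gamma$ with
$$H_f=\Big\{\alpha\in H:\sum c_i\alpha_i=0\Big\}.$$
The character $t$ of $\Gamma$ has order $e$. Its kernel $G$ has character group $M/M'$.

Restriction of characters to $G$ is induced by the map
$$\pi:H\to M/M',\qquad \pi(\alpha)=\sum\tilde\alpha_ia_i,$$
where $\tilde\alpha\in\mathbb Q^4$ is a lift of sum zero. This map is surjective with kernel $H^0$. So $H$ consists of $\nu$ cosets of $H^0$, one for each character of $G$.

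Following [S2], choose $d$ killing $\Gamma$. The $d$-th power map of $\mathbb G_m^4/\mathbb G_m$ factors through our isogeny. Thus $U$ is an étale Galois quotient of the complement of the four coordinate curves in $\Phi_d$. These curves are irreducible hyperplane sections. Taking invariants gives two facts:

- $\operatorname{Pic}(U)\otimes\mathbb C$ is the sum of the Hodge elements of $H_f$, each occurring once;
- $\mathcal O(U)^*/\mathbb C^*$ has rank 3 and trivial $\Gamma$-action.

### Step 2: an equivariant Shioda–Tate formula

Let $C^\circ\subset C$ be the generic fibre of $t:U\to\mathbb G_m$. Let $\mathcal D$ be the free abelian group on the closed points of $C\setminus C^\circ$. Let $\mathcal V$ be the group of vertical divisors on $U$ modulo whole fibres. There are $\Gamma$-equivariant exact sequences
$$0\to\mathcal O(U)^*/\mathbb C^*t^{\mathbb Z}\to\mathcal O(C^\circ)^*/K^*\to\mathcal V\to\operatorname{Pic}U\to\operatorname{Pic}C^\circ\to0,$$
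$$0\to\mathcal O(C^\circ)^*/K^*\to\mathcal D\to\operatorname{Pic}C\to\operatorname{Pic}C^\circ\to0 .$$
Also $J(K)\otimes\mathbb Q=\operatorname{Pic}^0(C)\otimes\mathbb Q$. After tensoring with $\mathbb C$ we obtain, in the representation ring of $\Gamma$,
$$[J(K)]=[\operatorname{Pic}U]+[\mathcal D]-3[\mathrm{triv}]-[\mathcal V]. \tag{2}$$
In particular $J(K)$ has finite rank. So the $K/\mathbb C$-trace of $J$ is zero, and $J(K)$ is finitely generated by the Lang–Néron theorem.

We compute $\mathcal D$. The closed points belonging to an edge with index set $I$ correspond to the components of $\{\sum_{i\in I}t^{c_i}\mathbf x^{a_i}=0\}\subset\mathbb G_m^3$ that dominate the $t$-line.

- If $|I|=3$, this surface is an image of the torus part of a cone over a Fermat curve. So it is irreducible and gives one point.
- If $I=\{i,j\}$, write $\hat a_i-\hat a_j=l\hat v$ with $\hat v$ primitive. There are $l$ components, permuted transitively through the character $\hat v$ of $\Gamma$, which has order $l$. The permutation representation is the sum of all $\alpha\in H_f$ supported on $\{i,j\}$.

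Each edge contributes one trivial character, and there are three or four edges. So the first three terms on the right of (2) add up to the sum of the elements of $S\cap H_f$.

Next we compute $\mathcal V$. By Theorem A(2), only the fibres over $\tau^e=\kappa$ can be reducible. The group $\Gamma$ permutes them transitively with stabilizer $G$. Hence $\mathcal V\otimes\mathbb C=\operatorname{Ind}_G^\Gamma W$, where $W$ is spanned by the components of one such fibre, modulo the fibre.

For a coset $Z$ of $H^0$, let $v(Z)$ be the multiplicity of $\pi(Z)$ in $W$. By Frobenius reciprocity, the multiplicity of $\alpha\in Z\cap H_f$ in $J(K)\otimes\mathbb C$ is
$$\mathbf 1_S(\alpha)-v(Z). \tag{3}$$

### Step 3: determination of $v(Z)$

Replacing $t$ by $t^N$ does not change $H$, $S$, $G$ or $W$. Any given $\alpha\in H$ lies in $H_f$ after such a replacement. So (3) is nonnegative for *every* $\alpha\in Z$. Consequently $v(Z)=0$ if $Z$ is not full.

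Now suppose that $Z$ has the following property, as every full coset does:

$(*)$ every element of $Z$ with no zero coordinate is Hodge.

By §2, the characters of $G$ on $H^1$ of a smooth fibre are $\pm(u-a_1)$, where $u$ is an interior lattice point of $\Delta$. Write $u=\sum\beta_ia_i$ with positive rational $\beta_i$ of sum $1$. The elements $\pm\beta\in H$ have no zero coordinate and are not Hodge, and $\pi(\pm\beta)=\pm(u-a_1)$. Thus $\pi(Z)$ does not occur in $H^1$.

The idempotent of $\pi(Z)$ therefore vanishes in $\operatorname{End}(J)\otimes\mathbb C$, also after any base change. So (3) is zero for all $\alpha\in Z$. In particular $v(Z)=1$ for full cosets. Moreover,
$$\text{a coset satisfying }(*)\text{ is either full or disjoint from }S. \tag{4}$$

We conclude that $J(K)\otimes\mathbb C$ is the sum of the characters in $S^\circ\cap H_f$, each occurring once, and that $\dim W$ is the number of full cosets. If the $a_i$ are distinct, $X_\tau$ has no component in the toric boundary. This proves both formulas in Theorem B.

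### Step 4: finiteness and irreducibility

Write a circle as $F=\{\beta+s\mathbf m\}$, using the parametrizations of §2. Call it *parallel* if $\mathbf m=\pm k$. Call the plane $\alpha_1+\alpha_j=0$ *parallel* if $k_1+k_j=0$.

**Lemma 1.**

1. A parallel family is disjoint from $S^\circ$.
2. A non-parallel plane meets $H$ in $\nu|k_1+k_j|$ points.
3. For a non-parallel circle $F$, the vector $v_F=\sum m_ia_i$ is nonzero. The set $F\cap H$ is empty or has $\ell(v_F)$ elements, where $\ell$ denotes the greatest common divisor of the coordinates.

*Proof.* A parallel family is stable under translation by $H^0$, and the cosets in it satisfy $(*)$. So the first claim follows from (4). A non-parallel plane meets each of the $\nu$ cosets in $|k_1+k_j|$ points. For a circle, $v_F=0$ would force $\mathbf m=\pm k$. The set $F\cap H$ is given by the equation
$$s\,v_F=-\sum\beta_ia_i\quad\text{in }(\mathbb Q/\mathbb Z)^2, \tag{5}$$
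which has $0$ or $\ell(v_F)$ solutions. ∎

Every element of $S$ is exceptional or lies on a family, since the non-Hodge elements of $S$ lie on planes. Hence $S^\circ$ is finite.

A full coset is infinite, so it meets some family in an infinite set. That family must be parallel, which forces $k$ to have one of the forms in Theorem A(4). This completes the proofs of Theorems A and B. ∎

## 5. Fibrations that are not trinomial

Choose coordinates so that the second coordinate, called the *height*, realizes the lattice width $w$ and ranges over $[0,w]$ on $\Delta$. Since $g\ge1$, we have $w\ge2$. Let $h_i$ be the height of $a_i$.

If the heights are $(0,0,0,2)$, up to order and reflection, then $f$ is trinomial. The same holds for $(0,0,1,2)$. Indeed, completing the square in $y$ replaces $\hat a_3$ by $2\hat a_3-\hat a_4$, which preserves affine independence. In this section $f$ is not trinomial, so these two patterns are excluded.

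Let $\lambda(h)$ be the length of the horizontal slice of $\Delta$ at height $h$, and put $\Lambda=\sum_{h=1}^{w-1}\lambda(h)$. The function $\lambda$ is concave, and it is linear between consecutive integers. Therefore
$$V=2\Lambda+\lambda(0)+\lambda(w),\qquad \lambda(0)+\lambda(w)\le\frac{2\Lambda}{w-1},\qquad \lambda(h)\le\frac{2\Lambda}{w}\quad(h=1,\dots,w-1).$$
Counting interior lattice points row by row gives $\Lambda\le g+w-1$. The inequality $V\ge\frac34w^2$ gives $\Lambda\ge\frac38w(w-1)$.

**Proposition 2.** $\ r_\infty\le\big(4+\min(4,32/w)\big)\Lambda+96w+22080$.

*Proof.* We add up the counts of Lemma 1.

For the planes, number the indices so that $|k_1|$ is maximal. Then $\sum_{j=2}^4|k_1+k_j|=2|k_1|$. By (1), the planes contribute at most $2V$.

For a circle $F$ of type $j$, call the index $l$ with $m_l=-j$ its *pivot*. Then $v_F=j(p_F-a_l)$, where $p_F$ is a barycentre of the other three points. Up to order, its weights are $(\frac12,\frac12,0)$, $(\frac13,\frac13,\frac13)$ or $(\frac14,\frac14,\frac12)$, for $j=2,3,4$ respectively. For each pivot there are seven such barycentres. The centroid belongs to two circles, and each of the others belongs to one.

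If $v_F$ is not horizontal, then $\ell(v_F)\le jw$. These circles contribute at most $(12\cdot2+8\cdot3+12\cdot4)w=96w$.

Call $F$ *relevant* if $v_F$ is nonzero and horizontal and $F\cap H\ne\emptyset$. In that case
$$\ell(v_F)=j|p_F-a_l|\le j\lambda(h_l).$$
Horizontality and the second coordinate of (5) also imply that *the three non-pivot heights are congruent*. The congruence is modulo 2 for types 2 and 4, and modulo 3 for type 3.

Put
$$\Xi=2\lambda(0)+2\lambda(w)+\sum_{F\text{ relevant}}\ell(v_F).$$
We have shown that $r_\infty\le4\Lambda+\Xi+96w+22080$. It remains to prove $\Xi\le\min(4,32/w)\Lambda$.

If no circle is relevant, then $\Xi\le4\Lambda/(w-1)$, which suffices. So assume that some circle is relevant. If its pivot has height $0$ or $w$, then at least three of the points have that height. This rules out the pattern $(0,0,w,w)$. Up to order and reflection, three cases remain.

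*Case 1: heights $(0,0,0,w)$.* Only the three circles of type 2 with $m_4=0$ can be relevant. The congruence shows that $w$ is even, so $w\ge4$. By the triangle inequality these circles contribute at most $2\sum_{i<j\le3}|a_i-a_j|=4\lambda(0)$. Hence $\Xi\le6\lambda(0)\le12\Lambda/(w-1)$, which suffices.

*Case 2: heights $(0,0,h,w)$ with $0<h<w$.* The pivot is $3$, and $h/w$ is the weight of $a_4$ in $p_F$. Identify the slice of the triangle $a_1a_2a_4$ at height $h$ with $[0,\mu]$, where $\mu=(1-h/w)\lambda(0)$. The circles with horizontal $v_F$ are as follows.

| $h/w$ | types | positions of $p_F$ | sum $\theta$ of the types | $\theta\mu/2$ |
|---|---|---|---|---|
| $1/2$ | $2,2,4$ | $0,\ \mu,\ \mu/2$ | 8 | $2\lambda(0)$ |
| $1/3$ | $3,3$ | $\mu/2,\ \mu/2$ | 6 | $2\lambda(0)$ |
| $1/4$ | $4,4$ | $\mu/3,\ 2\mu/3$ | 8 | $3\lambda(0)$ |

In each row the mean of the $p_F$, weighted by type, is $\mu/2$. The slice of $\Delta$ at height $h$ contains $[0,\mu]$ and $a_3$. At each endpoint of this slice, the convex function $\xi\mapsto\sum j|p_F-\xi|$ is at most $\theta(\lambda(h)-\mu/2)$. So the same bound holds at $a_3$.

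By the last column, $\Xi\le\theta\lambda(h)\le2\theta\Lambda/w$. Since $w\neq2$, each row has $\theta\le\min(2w,8)$, which suffices.

*Case 3: $h_1=0$, $h_4=w$ and $0<h_2,h_3<w$.* Here $\lambda(0)=\lambda(w)=0$, and the pivot is 2 or 3. The three non-pivot heights are distinct. So a relevant circle of type 2 or 4 forces $w\ge4$, and one of type 3 forces $w\ge6$.

Suppose first that each pivot has at most one barycentre at its own height. Then the types of the relevant circles with a given pivot add up to at most $\min(w,6)$. Hence $\Xi\le2\min(w,6)\cdot2\Lambda/w$, which suffices.

Now suppose that some pivot has two barycentres at its own height. In an abstract triangle, a line through two of the seven barycentres is a median or is parallel to a side. The height is an affine function with distinct values at the vertices, so it is not constant on a parallel to a side. It is therefore constant on a median, which gives $h_2=h_3=w/2$.

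Let $\xi,\eta$ be the horizontal coordinates of $a_2,a_3$ relative to the midpoint of $a_1a_4$. Then $|\xi|+|\eta|+|\xi-\eta|\le2\lambda(w/2)$. Types 2 and 4 contribute only if $4\mid w$, and then at most
$$2|\xi|+2|\eta|+|4\xi-2\eta|+|4\eta-2\xi|\le8\lambda(w/2).$$
Type 3 contributes only if $6\mid w$, and then at most
$$2|3\xi-\eta|+2|3\eta-\xi|\le8\lambda(w/2).$$
Thus $\Xi\le\min(2w,16)\cdot2\Lambda/w$, as required. ∎

**Corollary 3.** If $f$ is not trinomial, then $r_\infty<8g+24400$.

*Proof.* Proposition 2 and the inequality $\Lambda\le g+w-1$ give
$$r_\infty-8g-22080\le104w-8-\max(0,\,4-32/w)\,\Lambda .$$
For $w\le8$ the right side is at most $824$. For $w>8$, the inequality $\Lambda\ge\frac38w(w-1)$ bounds it by
$$104w-8-\tfrac32(w-8)(w-1)=-\tfrac32w^2+\tfrac{235}2w-20<2282 .\qquad∎$$

## 6. Trinomial fibrations

Consider $y^2=\sum_{i=1}^3t^{c_i}x^{b_i}$, so that $a_i=(b_i,0)$ for $i\le3$ and $a_4=(0,2)$. Using $x\mapsto1/x$ and $y\mapsto x^jy$, we may assume
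$$(b_1,b_2,b_3)=(n+b,\ m+b,\ b),\qquad b\in\{0,1\},\quad0\le m\le n/2 .$$
Write $r_\infty(b,n,m)$ for the corresponding $r_\infty$. Let $[\,\cdot\,]$ be $1$ if the enclosed condition holds and $0$ otherwise, and put $\delta_i=[2\mid b_i]$. Counting branch points gives $2g=n-\delta_1-\delta_3$.

Below, $\{i,j,l\}=\{1,2,3\}$. Put
$$\sigma=b_1+b_2+b_3,\qquad \rho=\#\{i:\ 4\mid 2b_i+b_j-b_l\},\qquad \varepsilon=\#\Big\{\alpha\in\mathcal E:\sum b_i\alpha_i=0\Big\}.$$
The condition defining $\rho$ is symmetric in $j,l$. Define $\omega(d)$ by the following table, with $\omega(d)=0$ for all other $d$.

| $d$ | 3 | 4 | 5 | 6 | 7 | 9 | 10 | 12 | 14 | 15 | 18 | 20 | 21 | 24 | 30 | 42 | 60 | 78 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\omega(d)$ | 56 | 12 | 48 | 6 | 48 | 12 | 24 | 8 | 24 | 16 | 12 | 32 | 48 | 32 | 64 | 96 | 64 | 48 |

The values add up to $650$. The least common multiple of the listed $d$ is $32760$.

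**Proposition 4.** In all cases,
$$r_\infty\le12g+12-2m+\varepsilon. \tag{6}$$
If $0<m<n/2$, then
$$r_\infty=12g+4(\delta_1+\delta_3)-3\delta_2-2m-2[2\mid\sigma]-2\rho-2[3\mid\sigma](\delta_1+\delta_2+\delta_3)+\varepsilon. \tag{7}$$
If $m=0$, then
$$r_\infty=12g+\sum_d\omega(d), \tag{8}$$
where $d$ runs over the distinct orders of the solutions $s\in\mathbb Q/\mathbb Z$ of $ns=b/2$.

*Proof.* On $H$ we have $2\alpha_4=0$. The polygon $\Delta$ is a triangle, and each of its binomial edges contains $a_4$. So $\alpha_4=\frac12$ on $S$, and we may regard $S$ as a subset of
$$Y=\Big\{(\alpha_1,\alpha_2,\alpha_3):\ \sum\alpha_i=\tfrac12,\ \sum b_i\alpha_i=0\Big\}.$$
Among triples of sum $\frac12$, consider the six sets
$$A_i=\{\alpha_i=\tfrac12\},\qquad B_i=\{\alpha_j-\alpha_l=\tfrac12\}.$$
Each $A_i$ lies on a plane, and each $B_i$ is a circle of type 2.

Conversely, every non-exceptional Hodge element with $\alpha_4=\frac12$ lies on one of these six sets. This is immediate for planes and for type 2. An element of type 3 with one coordinate $\frac12$ has two such coordinates, so it lies on some $A_i$. In a Hodge element of type 4, only the coordinate $-4s$ can equal $\frac12$, so the element lies on some $B_i$.

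We have
$$\#(A_i\cap Y)=|b_j-b_l|,\qquad \#(B_i\cap Y)=|b_j+b_l-2b_i|$$
whenever the right side is nonzero. If it is zero, the set lies on a parallel family and misses $S^\circ$. The six numbers add up to
$$6n-2m=12g+6(\delta_1+\delta_3)-2m .$$
The non-Hodge elements of $S$ also lie on the $A_i$. This proves (6).

The next table lists all points of the six sets that lie on more than one of them or have a zero coordinate.

| $(\alpha_i,\alpha_j,\alpha_l)$ | lies on | belongs to $Y$ if and only if |
|---|---|---|
| $(\frac12,\frac12,\frac12)$ | $A_1,A_2,A_3$ | $\sigma$ is even |
| $(\frac12,0,0)$ | $A_i,B_j,B_l$ | $b_i$ is even |
| $\pm(\frac12,\frac14,\frac34)$ | $A_i,B_i$ | $2b_i+b_j-b_l\equiv0\pmod 4$ |
| $\pm(\frac56,\frac13,\frac13)$ | $B_j,B_l$ | $b_i$ is even and $\sigma\equiv0\pmod 3$ |

Suppose $0<m<n/2$. Then $k$ is proportional to $(m,-n,n-m,0)$. So no family is parallel, and $S^\circ=S$. The binomial edges are $a_1a_4$ and $a_3a_4$. Hence a point of $Y$ in the second row belongs to $S$ for $i=1,3$, but not for $i=2$. The four rows therefore require us to subtract, respectively,
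$$2[2\mid\sigma],\qquad2\delta_1+3\delta_2+2\delta_3,\qquad2\rho,\qquad2[3\mid\sigma](\delta_1+\delta_2+\delta_3).$$
Adding the $\varepsilon$ exceptional elements gives (7).

Suppose $m=0$. The cosets in $Y$ are obtained by fixing $\alpha_1$ with $n\alpha_1=b/2$. The coset $\alpha_1=0$, if present, misses $S$. The coset $\alpha_1=\frac12$, if present, lies on a parallel plane.

There are $n-\delta_1-\delta_3=2g$ other cosets. None is full, because $(\alpha_1,0,\frac12-\alpha_1)\notin S$. Each meets $A_2,A_3,B_2,B_3$ once and $B_1$ twice. This gives $12g$ points, counted with multiplicity.

By the last table, the overcount is $4$, $4$ and $2$ for $\alpha_1$ of order $3$, $4$ and $6$ respectively, and zero for other orders. Counting the elements of $\mathcal E$ with $\alpha_1$ of order $d$, and subtracting this overcount, gives $\omega(d)$. For example,
$$\omega(3)=2(4+6+4+8+8)-4=56.$$
Finally, if one element of order $d$ solves $ns=b/2$, then all do. This proves (8). ∎

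**Example.** For every $n\ge3$, the maximal rank of $y^2=x^n+t^N+1$ is $12g+\sum_{d\mid n}\omega(d)$. For $n=3$ this is Shioda's $68$. For primes $n>7$ it is $6(n-1)$, in agreement with [HK, §3].

As a further check, take $(b_1,b_2,b_3)=(3,1,0)$, $(4,1,0)$, $(3,1,1)$, $(4,1,1)$, $(4,2,1)$. Formulas (7) and (8) give $56$, $56$, $24$, $18$, $9$. These are the values found in [H1].

## 7. Proof of Theorem C

**(1)** By Corollary 3 we may assume that $f$ is trinomial.

If $m=0$, then (8) gives $r_\infty\le12g+650$. Equality requires every listed order to occur. Order 3 forces $b=0$. So equality holds exactly when $b=0$ and $32760\mid n$, and in that case $n=2g+2$.

Now let $m\ge1$. If $13\mid m$, then (6) gives
$$r_\infty\le12g+12-26+660=12g+646.$$
If $13\nmid m$, consider the 48 elements of $\mathcal E$ with $L=78$. For each of them, $\alpha_2-\alpha_3$ has order 13. Exchanging $\alpha_2$ and $\alpha_3$ changes $\sum b_i\alpha_i$ by $\pm m(\alpha_2-\alpha_3)\ne0$. So at most 24 of them lie in $Y$, and $\varepsilon\le636$. Again (6) gives $r_\infty\le12g+646$.

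**(2)** For $(b_1,b_2,b_3)=(2g+2,1,0)$, formula (7) reads
$$r_\infty=12g+6-2[2\mid g]-4[3\mid g]+\varepsilon\ \ge\ 12g .$$
By Theorem A the family has an irreducible fibre with one node, so it is not isotrivial.

Put $n=2g+2$. The polynomial $x^n+x$ has $n-1$ distinct nonzero critical values. So the Galois group of $x^n+x+t$ over $K$ is transitive and generated by transpositions, and hence is $S_n$. The base change $t\mapsto t^N$ is Galois and unramified outside $0,\infty$. It therefore replaces this group by a normal subgroup containing a transposition, which is again $S_n$.

Zarhin's theorem [Z] says that, in characteristic zero, the Jacobian of $y^2=P(x)$ has geometric endomorphism ring $\mathbb Z$ if $P$ has degree $n\ge5$ and Galois group $S_n$. This applies for $g\geq2$.

**(3)** Let $g\ge6100$, so that $8g+24400\le12g$. By parts (1) and (2), every fibration of maximal rank is trinomial. By (6), it has $m\le336$. Hence
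$$R(g)=\max\Big\{r_\infty(b,n,m):\ 0\le m\le336,\ \ (b,n-2g)\in\{(0,1),(0,2),(1,0),(1,1)\}\Big\}. \tag{9}$$
Here $m<n/2$, so every term is given by (7) or (8).

For fixed $b$ and $m$, these formulas show that $r_\infty-12g$ depends only on $n$ modulo $32760$. This proves the periodicity. The bounds follow from parts (1) and (2). By the proof of (1), the upper bound is attained exactly when $32760\mid2g+2$.

**(4)** For trinomial fibrations the bound follows from (1), since $\gamma=2$. Otherwise use the coordinates of §5. The function $x$ has degree $w$ on $C$, so $\gamma\le w$. Also $g\ge\frac38w(w-1)-(w-1)$, so $w=O(\sqrt g)$. Proposition 2 and the inequality $\Lambda\le g+w-1$ now give the bound.

To see that $8$ is optimal, take $n\ge5$ prime to 6 and
$$f=x^n+t^Nx^n+y+y^3 .$$
This curve has genus $n-1\ge4$ and a map of degree 3 to the line. So it is not hyperelliptic, and hence not trinomial. For each of the $2g$ elements $s$ with $2ns=0\ne2s$, the group $H$ contains four distinct Hodge elements
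$$(\alpha_1,\alpha_2,-3s,s),\qquad\{\alpha_1,\alpha_2\}=\{3s,-s\}\ \text{ or }\ \{s+\tfrac13,s+\tfrac23\}.$$
Their coset contains $(0,2s,-3s,s)\notin S$, so it is not full. Thus $r_\infty\ge8g$.

To see that $4$ is optimal, take $f=x^n+y^n+1+t^N$. This is a smooth plane curve of gonality $n-1$. There are $2g$ pairs $(\alpha,\beta)$ with $n\alpha=n\beta=0$ and $\alpha,\beta,\alpha+\beta\ne0$. Each gives the Hodge elements $(\alpha,\beta,-\alpha,-\beta)$ and $(\alpha,\beta,-\beta,-\alpha)$, which are distinct unless $\alpha=\beta$. Their coset contains $(\alpha,\beta,-\alpha-\beta,0)\notin S$, so it is not full. Thus $r_\infty\ge4g-n$. ∎
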